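\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Fact}[The]{Fact}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newenvironment{pf}[1][Proof]{\noindent{\it #1.}}{\hfill$\Box$\par\vspace{2ex}}

\begin{document}

\begin{center}
{\Large\bf Non-Uniruled $\ddb$-Manifolds\\[1ex] with Effective Anticanonical Bundle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} By theorems of Boucksom--Demailly--P\u{a}un--Peternell and Ou, a compact K\"ahler manifold whose canonical bundle is not pseudo-effective is uniruled. We show that this criterion fails, in every dimension $n\geq3$, for balanced manifolds satisfying the $\ddb$-lemma. Our threefold has a K3 surface as an anticanonical divisor and no non-zero holomorphic forms of positive degree, and all its rational curves lie in one divisor. For $n\geq4$ we obtain aspherical examples with semi-ample anticanonical bundle and no rational curves at all, so Mori's existence theorem fails as well. The examples come from a twistor family of tori over a curve of genus $3$ with an action of $(\Z/2)^3$. The $\ddb$-lemma reduces to the linear independence over $\R$ of two periods of an elliptic integral of the second kind.}

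\section{Introduction}

Let $X$ be a connected compact complex manifold of dimension $n$. When $X$ is K\"ahler, the negativity of its canonical bundle produces rational curves in two ways:

\vspace{1ex}

(U)\, if $K_X$ is not pseudo-effective, then $X$ is uniruled, i.e. covered by rational curves;

(M)\, if $K_X$ is not nef, then $X$ contains a rational curve.

\vspace{1ex}

\noindent For projective manifolds, (M) is Mori's theorem [Mor82], and (U) was proved by Boucksom, Demailly, P\u{a}un and Peternell [BDPP13] using [MM86]. Brunella [Bru06] proved (U) for K\"ahler threefolds and Ou [Ou25] proved it for all compact K\"ahler manifolds. Together with the work of Cao and H\"oring [CH20], this also gives (M) in the K\"ahler case.

Statement (U) is bimeromorphically invariant, so it holds in Fujiki's class $\mathcal C$. Manifolds in this class keep two basic features of K\"ahler geometry: they satisfy the $\ddb$-lemma [DGMS75], and they carry balanced metrics [AB95]. The second feature is directly related to (U). Extending results of Yau [Yau74] and Heier--Wong [HW12], Chiose, R\u{a}sdeaconu and \c{S}uvaina [CRS19] showed that a Moishezon manifold, or a threefold of class $\mathcal C$, is uniruled if and only if it has a balanced metric of positive total Chern scalar curvature.

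It is natural to ask whether these two features suffice for (U) and (M). They do for surfaces, since a balanced metric on a surface is K\"ahler. We show that (U) fails in all higher dimensions. To our knowledge, no $\ddb$-manifold violating (U) or (M) was previously known. Our first result concerns threefolds.

\begin{The}\label{The:three}
There exists a compact complex threefold $X$ with the following properties.

$(a)$\, $X$ is balanced and satisfies the $\ddb$-lemma. Its non-zero Hodge numbers are $h^{0,0}=h^{3,3}=1$, $h^{1,1}=h^{2,2}=21$ and $h^{2,1}=h^{1,2}=2$.

$(b)$\, $K_X\simeq\Oo_X(-S)$ for a smooth K3 surface $S\subset X$. In particular, $K_X$ is not pseudo-effective, and every balanced metric on $X$ has positive total Chern scalar curvature.

$(c)$\, All the rational curves of $X$ lie in a single fibre of a surjective holomorphic map $X\to\Proj^1$. In particular, $X$ is {\bf not uniruled}.
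\end{The}

From dimension $4$ on, we can remove the rational curves altogether.

\begin{The}\label{The:four}
For every $n\geq4$ there exists a compact complex $n$-fold $Z$ with the following properties.

$(a)$\, $Z$ satisfies the $\ddb$-lemma. It has a balanced metric whose Chern--Ricci form is semi-positive and whose Chern scalar curvature is positive at every point.

$(b)$\, $K_Z^{-2}\simeq f^*\Oo_{\Proj^1}(1)$ for a surjective holomorphic map $f:Z\to\Proj^1$. In particular, $K_Z$ is neither nef nor pseudo-effective.

$(c)$\, $Z$ contains {\bf no rational curve}. It is aspherical, and $\pi_1(Z)$ has exponential growth.
\end{The}

By contrast, the fundamental group of a compact K\"ahler manifold with nef anticanonical bundle has sub-exponential growth [DPS93]. One cannot ask the examples to carry a pluriclosed metric as well: by the recently proved Fino--Vezzoni conjecture (see [CM26] and the references there), they would then be K\"ahler.

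The difficulty in both theorems lies in the $\ddb$-lemma. Without it, (U) and (M) already fail for Blanchard's manifolds [Bla56], which are obtained by pulling back the twistor family of a flat $4$-torus to a curve. These are balanced (see e.g. [Fei16]), and their canonical bundle can be as negative as we like along a base of any genus. The $\ddb$-lemma excludes all such counterexamples, because of the following positive result.

\begin{Prop}\label{Prop:positive}
Let $X$ be a connected compact $\ddb$-manifold and let $f:X\to B$ be a surjective holomorphic map onto a smooth curve of genus $g\geq1$. If the general fibre $F$ satisfies $H^0(F,K_F)\neq0$, then $K_X$ is pseudo-effective.
\end{Prop}

We therefore work over $\Proj^1$ and use multiple fibres to obstruct rational curves. We construct a Blanchard manifold $Y$, which is not a $\ddb$-manifold, and a group $G\simeq(\Z/2)^3$ of automorphisms of $Y$, such that the complex of {\it $G$-invariant} forms does satisfy the $\ddb$-lemma (Theorem \ref{The:invariant}). The threefold $X$ is a resolution of $Y/G$, and $Z$ is a free quotient of the product of $Y$ with a torus. The idea of restoring the $\ddb$-lemma by a finite quotient was used for the Iwasawa manifold by Sferruzza and Tomassini [ST22].

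We do not know whether (M) holds for $\ddb$-threefolds, nor whether (U) holds for simply connected $\ddb$-manifolds.

\section{Review of standard material}\label{section:review}

We write $A(M)$ for the double complex of smooth complex forms on a complex manifold $M$. All our double complexes are bounded, have finite-dimensional $\db$-cohomology, and carry a conjugation that exchanges the two degrees. Such a complex has the {\it $\ddb$-property} if
$$\ker\partial\cap\ker\db\cap\mathrm{Im}\,d=\mathrm{Im}\,\ddb,$$
i.e. if the natural map from Bott--Chern to De Rham cohomology is injective. A compact manifold $M$ is a {\it $\ddb$-manifold} if $A(M)$ has this property. The property passes to finite direct sums and, by averaging, to the invariants of a finite group. We denote by $F^p$ the filtration by the first degree, both on forms and on De Rham cohomology.

\begin{Fact}[{[DGMS75, 5.15 and 5.17]}]\label{Fact:DGMS}
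A double complex as above has the $\ddb$-property if and only if its Fr\"olicher spectral sequence degenerates at $E_1$ and
$$H^k=F^pH^k\oplus\overline{F^{k-p+1}H^k}\qquad\mbox{for all }k,p.$$
\end{Fact}

\noindent In particular, suppose that a morphism of double complexes commutes with conjugation and induces an isomorphism on $\db$-cohomology. Then its source has the $\ddb$-property if and only if its target does.

We also need a special case of the blow-up formula.

\begin{Fact}[{[YY20], [Ste21]}]\label{Fact:blowup}
Let $\mu:\widetilde M\to M$ be the blow-up of a compact complex threefold at finitely many points, and let $e_i$ be the classes of the exceptional divisors. In both Bott--Chern and De Rham cohomology, $\mu^*$ is injective and
$$H(\widetilde M)=\mu^*H(M)\oplus\bigoplus_i\,(\C\,e_i\oplus\C\,e_i^2).$$
\end{Fact}

A Hermitian metric $\omega$ on an $n$-fold $M$ is {\it balanced} if $d\omega^{n-1}=0$. Every strictly positive $(n-1,n-1)$-form is the $(n-1)$-st power of a Hermitian metric [Mic82]. The Chern--Ricci form $\Ric(\omega)$ represents $2\pi c_1(K_M^{-1})$, and its trace is the Chern scalar curvature. Suppose that $M$ is compact, that $\omega$ is balanced, and that $K_M\simeq\Oo_M(-S)$ for a non-zero effective divisor $S$. The Poincar\'e--Lelong formula gives
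\begin{equation}\label{eqn:degree}
\int_M\Ric(\omega)\wedge\omega^{n-1}=2\pi\int_S\omega^{n-1}>0.
\end{equation}
The left-hand side would be $\leq0$ if $K_M$ were nef or pseudo-effective, so $K_M$ is neither.

\section{Fibrations over curves of positive genus}

\begin{pf}[Proof of Proposition \ref{Prop:positive}]
By Grauert's theorems, $\mathcal E:=f_*K_X$ is a torsion-free coherent sheaf on $B$ of rank $r=h^0(F,K_F)>0$. It is therefore a vector bundle.

Suppose first that $H^1(B,\mathcal E)\neq0$. This space injects into $H^1(X,K_X)$ by the Leray spectral sequence. Using a partition of unity on $B$, we represent a non-zero class in its image by an $(n,1)$-form $\psi$ that is locally divisible by $d\bar f$. By Serre duality, $\psi$ pairs non-trivially with some class in $H^{0,n-1}(X)$. By the $\ddb$-lemma, that class has a $d$-closed representative $\bar\eta$, and $\eta$ is then a holomorphic $(n-1)$-form. Since $\int_X\psi\wedge\bar\eta\neq0$, we have $df\wedge\eta\not\equiv0$. If $\alpha\neq0$ is a holomorphic $1$-form on $B$, then $f^*\alpha\wedge\eta$ is a non-zero section of $K_X$.

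Suppose now that $H^1(B,\mathcal E)=0$. Riemann--Roch gives $\deg\mathcal E\geq r(g-1)$. By the theorem of Mukai and Sakai [MS85], any rank $r$ bundle $\mathcal E$ on $B$ has a line subbundle $L$ with $r\deg L\geq\deg\mathcal E-(r-1)g$. Here this gives $r\deg L\geq g-r>-r$, so $\deg L\geq0$. Thus $L$ has a metric of semi-positive curvature. Since there is a non-zero morphism $f^*L\to K_X$, the bundle $K_X$ is pseudo-effective.
\end{pf}

\section{A family of tori with an action of $(\Z/2)^3$}\label{section:construction}

\subsection{The base curve}

Let $C$ be the smooth projective curve with function field $\C(s,r_0,r_1,r_2)$, where
$$r_0^2=s^2-\tfrac94,\qquad r_1^2=s-\tfrac52,\qquad r_2^2=s+\tfrac52.$$
The map $s:C\to\Proj^1$ is Galois with group $G=\langle\sigma_0,\sigma_1,\sigma_2\rangle\simeq(\Z/2)^3$, where $\sigma_j$ changes the sign of $r_j$ only. Put $\delta:=\sigma_1\sigma_2$. There are five branch points, and the stabilisers above them are generated as follows:
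\begin{equation}\label{eqn:stabilisers}
\sigma_0\ \mbox{ over }\pm\tfrac32,\qquad\sigma_1\ \mbox{ over }\tfrac52,\qquad\sigma_2\ \mbox{ over }-\tfrac52,\qquad\delta\ \mbox{ over }\infty.
\end{equation}
By Riemann--Hurwitz, $C$ has genus $3$ and $E:=C/\langle\delta\rangle$ has genus $1$. Let $D\subset E$ be the set of the four points over $s=\infty$. The double cover $\varpi:C\to E$ is branched exactly over $D$.

Since $r_0^2-r_1^2r_2^2=4$, the function
$$u:=\tfrac12(r_0+r_1r_2)\qquad\mbox{satisfies}\qquad u^{-1}=\tfrac12(r_0-r_1r_2).$$
Hence $\sigma_0^*u=-u^{-1}$ and $\sigma_1^*u=\sigma_2^*u=u^{-1}$. The function field of $E$ is $\C(s,u)$, with
\begin{equation}\label{eqn:E}
s^2=u^2+\tfrac{17}{4}+u^{-2}=u^{-2}\,(u^2+4)\,(u^2+\tfrac14).
\end{equation}
So $u:E\to\Proj^1$ has degree $2$. Its divisor of zeros $D_0$ and its divisor of poles $D_\infty$ are reduced, and $D=D_0+D_\infty$. Its four ramification points are the points over $s=0$. They form a free orbit of $G/\langle\delta\rangle$.

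\subsection{The complex structure}

Let $T=\C^2/\Z[i]^2$, regarded as a flat oriented {\it real} torus, with coordinates $w_j=x_j+iy_j$. Let $Y=C\times T$ and let $\pi:Y\to C$ be the projection. Put
\begin{equation}\label{eqn:phi}
\varphi_1:=dw_1-u\,d\bar w_2,\qquad\varphi_2:=dw_2+u\,d\bar w_1.
\end{equation}
We declare the $(1,0)$-forms on $Y$ to be spanned by those of $C$ and by $\varphi_1,\varphi_2$. Near the poles of $u$ we use $\varphi_j/u$ in place of $\varphi_j$. The forms $\varphi_j,\bar\varphi_j$ are linearly independent because $1+|u|^2\neq0$, and $d\varphi_j$ is divisible by $du$. The same holds near the poles, with $1/u$ in place of $u$. We thus get an integrable complex structure for which $\pi$ is holomorphic. This is Blanchard's construction [Bla56].

The translations of $T$ are biholomorphisms of $Y$, and the fibres of $\pi$ are complex tori. The span of $\varphi_1,\varphi_2$ is isotropic for the flat metric. So the complex structure of each fibre is orthogonal and, by continuity in $u$, induces the given orientation.

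Put $\epsilon:=(1+i)/2$ and let $G$ act on $T$ by
$$\sigma_0(w)=(\bar w_1+\epsilon,\ \bar w_2),\qquad\sigma_1(w)=(-\bar w_1+\epsilon,\ \bar w_2),\qquad\sigma_2(w)=(\bar w_1+\epsilon,\ -\bar w_2).$$
These are commuting involutions, since $\bar\epsilon\equiv-\epsilon\equiv\epsilon$ modulo $\Z[i]$. They preserve the metric and the orientation, and $\delta(w)=-w$. We let $G$ act diagonally on $Y$.

\begin{Lem}\label{Lem:action}
$(i)$\, The action of $G$ on $Y$ is holomorphic. It is free outside $64$ points, all lying over $s=\infty$. Each of these has stabiliser $\langle\delta\rangle$, and $\delta$ acts as $-1$ on its tangent space.

$(ii)$\, Put $\Xi:=u^{-1}\varphi_1\wedge\varphi_2$. Then $\sigma_j^*\Xi=-\Xi$ for $j=0,1,2$. The meromorphic $3$-form
$$\Theta:=\frac{ds}{r_0r_1r_2}\wedge\Xi$$
is $G$-invariant and has no zeros. Its polar divisor is the sum of the four fibres of $\pi$ over $s=\infty$, each with multiplicity one.
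\end{Lem}

\begin{pf}
$(i)$\, From (\ref{eqn:phi}) we get
\begin{equation}\label{eqn:pullbacks}
\begin{gathered}
\sigma_0^*(\varphi_1,\varphi_2)=u^{-1}(\varphi_2,-\varphi_1),\\
\sigma_1^*(\varphi_1,\varphi_2)=-u^{-1}(\varphi_2,\varphi_1),\qquad
\sigma_2^*(\varphi_1,\varphi_2)=u^{-1}(\varphi_2,\varphi_1),
\end{gathered}
\end{equation}
so the action is holomorphic. By (\ref{eqn:stabilisers}), the only non-trivial elements with fixed points on $C$ are $\sigma_0,\sigma_1,\sigma_2$ and $\delta$. Now $\sigma_0$ and $\sigma_2$ add $\frac12$ to $x_1$, and $\sigma_1$ adds $\frac12$ to $y_1$, so these three act freely on $T$. Finally, $\delta$ has $4$ fixed points on $C$ and $16$ on $T$, with differential $-1$ at each of them.

$(ii)$\, The transformation rules follow from (\ref{eqn:pullbacks}). The form $ds/(r_0r_1r_2)$ is holomorphic and nowhere zero on $E$. On $C$ it therefore has simple zeros over $D$ and no others. The line bundle of fibrewise $(2,0)$-forms is generated by $u\,\Xi$ where $u\neq\infty$, and by $u^{-1}\Xi$ where $u\neq0$. So $\Xi$ has no zeros, and it has poles over $D$ that are simple on $E$ and double on $C$. The claim follows.
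\end{pf}

\section{The $\ddb$-lemma for invariant forms}\label{section:invariant}

By Lemma \ref{Lem:action}, $K_Y^{-1}$ is effective and non-trivial. So $Y$ is not a $\ddb$-manifold, by Proposition \ref{Prop:positive}. Nevertheless, the following holds.

\begin{The}\label{The:invariant}
The double complex $A(Y)^G$ has the $\ddb$-property. Its cohomology has dimension $1$ in bidegrees $(0,0)$ and $(3,3)$, dimension $5$ in bidegrees $(1,1)$ and $(2,2)$, dimension $2$ in bidegrees $(2,1)$ and $(1,2)$, and vanishes in all other bidegrees.
\end{The}

\subsection{Reduction to the base curve}

Let $V\simeq\C^4$ be the space of constant complex $1$-forms on $T$. The $T$-invariant forms on $Y$ make up the complex
$$\K=\bigoplus_{k=0}^4\K_k,\qquad\K_k:=A(C)\otimes\Lambda^kV,\qquad d=d_C\otimes1.$$
We call $k$ the {\it fibre degree}. The complex structure of $Y$ preserves the tangent spaces to both factors of $C\times T$, so each $\K_k$ is a double subcomplex of $A(Y)$. It is stable under $G$ and under conjugation.

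\begin{Lem}\label{Lem:Fourier}
The inclusion $\K\subset A(Y)$ induces an isomorphism on $\db$-cohomology.
\end{Lem}

\begin{pf}
The compact torus $T$ acts continuously on the finite-dimensional Dolbeault cohomology of $Y$, which is therefore a sum of weight spaces. By averaging over $T$, the weight space of a character $e_\xi=e^{2\pi i\langle\xi,\cdot\rangle}$ is the $\db$-cohomology of $e_\xi\K$. We must show that it vanishes when $\xi\neq0$.

Regard $\xi$ as a constant real $1$-form on $T$. Its $(0,1)$-part is non-zero on every fibre. So there is a smooth $T$-invariant vertical vector field $W$ of type $(0,1)$ with $\xi(W)=1$. Put $N:=\db\,\iota_W+\iota_W\db$. Then
$$N(e_\xi\alpha)=e_\xi\,(2\pi i\,\alpha+N\alpha),\qquad\alpha\in\K.$$
On $\K$, the operator $N$ lowers the fibre degree, so it is nilpotent. Thus $N$ is a null-homotopic automorphism of the complex $(e_\xi\K,\db)$, and this complex is acyclic.
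\end{pf}

It now suffices to study $\K^G$. Split $\Lambda^2V=\Lambda^+\oplus\Lambda^-$ into self-dual and anti-self-dual forms, and split $\K_2=\K_2^+\oplus\K_2^-$ accordingly. The elements of $\Lambda^0V$, $\Lambda^-$ and $\Lambda^4V$ have types $(0,0)$, $(1,1)$ and $(2,2)$ on every fibre. Hence $\K_0$, $\K_2^-$ and $\K_4$ are sums of shifted copies of $A(C)$. Since $C$ is K\"ahler, they have the $\ddb$-property, and so do their $G$-invariant parts. Moreover, the $\C$-linear Hodge star of $T$ gives a $G$-equivariant real isomorphism $\K_1\to\K_3$ of bidegree $(1,1)$. We are left with $\K_1^G$ and $(\K_2^+)^G$.

Let $U$ be either $V$ (with $k=1$) or $\Lambda^+$ (with $k=2$). The Hodge filtrations of the fibres define holomorphic subbundles $\F^p\subset\Oo_C\otimes U$. Put $\Gr^p:=\F^p/\F^{p+1}$. We have
$$F^p(A(C)\otimes U)=A^{0,\bullet}(C,\F^p)\oplus A^{1,\bullet}(C,\F^{p-1}).$$
So the $p$-th column of $A(C)\otimes U$, with the differential $\db$, is the Dolbeault resolution of the two-term complex
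\begin{equation}\label{eqn:theta}
\theta_p:\Gr^p\longrightarrow K_C\otimes\Gr^{p-1}
\end{equation}
induced by differentiation. The $j$-th hypercohomology group of (\ref{eqn:theta}) contributes in bidegree $(p,\,k+j-p)$. If $\theta_p$ is generically an isomorphism, only $j=1$ occurs, and the group is the space of sections of the torsion sheaf $\mathrm{coker}\,\theta_p$.

\subsection{Forms of odd fibre degree}

\begin{Lem}\label{Lem:odd}
The $\db$-cohomology of $\K_1^G$ is concentrated in bidegree $(1,1)$. In particular, $\K_1^G$ has the $\ddb$-property.
\end{Lem}

\begin{pf}
Here $\F^1$ is spanned by $\varphi_1,\varphi_2$. Where $u\neq\infty$, the classes of $d\bar w_1,d\bar w_2$ form a frame of $\Gr^0$, and
$$\theta_1\varphi_1=-du\otimes d\bar w_2,\qquad\theta_1\varphi_2=du\otimes d\bar w_1.$$
So $\theta_1$ is generically an isomorphism, and the column $p=1$ contributes only in bidegree $(1,1)$.

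The other two columns give $H^\bullet(C,\Gr^0)^G$ and $H^\bullet(C,K_C\otimes\F^1)^G$. The flat metric identifies $\Gr^0$ with $(\F^1)^*$ equivariantly, so these two spaces are Serre dual. We show that $H^\bullet(C,(\F^1)^*)$ has no non-zero $\delta$-invariant elements.

Evaluation on $\varphi_1,\varphi_2$ identifies $(\F^1)^*$ with $\Oo_C(\varpi^*D_\infty)^{\oplus2}$. Since $\delta^*\varphi_j=-\varphi_j$, the $\delta$-invariant sections correspond to pairs of anti-invariant functions. Such a function has the form $r_1h$, with $h$ meromorphic on an open subset of $E$. Let $P_\pm\in E$ be the two points over $s=\frac52$, labelled so that $u(P_\pm)=\pm1$. On $C$, the function $r_1$ has simple zeros over $P_\pm$, where $\varpi$ is unramified, and simple poles over $D$, where $\varpi$ is ramified. Thus $r_1h$ is a section of $\Oo_C(\varpi^*D_\infty)$ exactly when $h$ has at most simple poles at $P_\pm$, vanishes on $D_0$, and is holomorphic elsewhere. In other words,
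$$\big(\varpi_*(\F^1)^*\big)^{\delta}\simeq L^{\oplus2},\qquad L:=\Oo_E(P_++P_--D_0).$$

The line bundle $L$ has degree $0$. If it were trivial, a non-zero element of $H^0(E,\Oo_E(D_0))=\C\oplus\C u^{-1}$ would vanish at both $P_+$ and $P_-$. This is impossible, as $u(P_+)\neq u(P_-)$. A non-trivial line bundle of degree $0$ on an elliptic curve has no cohomology, which proves the first statement. The second one follows from Fact \ref{Fact:DGMS}.
\end{pf}

\subsection{Self-dual forms and an elliptic integral}

Put $\zeta:=dw_1\wedge dw_2$ and $\kappa:=dx_1\wedge dy_1+dx_2\wedge dy_2$. Then $\zeta,\kappa,\bar\zeta$ is a basis of $\Lambda^+$, and $\sigma_j^*\kappa=-\kappa$ for all $j$. Writing a prime for $u\,\partial/\partial u$, we have
\begin{equation}\label{eqn:Xi}
\Xi=u^{-1}\zeta-2i\kappa+u\bar\zeta,\qquad\Xi'=-u^{-1}\zeta+u\bar\zeta,\qquad\Xi''=\Xi+2i\kappa.
\end{equation}
The bundles $\Gr^2,\Gr^1,\Gr^0$ have rank one. Since $\Xi=u^{-1}\varphi_1\wedge\varphi_2$, its derivative lies in $\F^1$. So $\F^2\subset\F^1$ is the pull-back by $u$ of the flag (point, tangent line) of the smooth conic $u\mapsto[\zeta-2iu\kappa+u^2\bar\zeta]$ in $\Proj(\Lambda^+)$.

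\begin{Lem}\label{Lem:even}
The $\db$-cohomology of $(\K_2^+)^G$ is one-dimensional in bidegrees $(2,1)$ and $(1,2)$, and vanishes in all other bidegrees.
\end{Lem}

\begin{pf}
The element $\delta$ acts trivially on $\Lambda^+$, and $(\varpi_*K_C)^\delta=K_E$. So we may compute with the complexes (\ref{eqn:theta}) on $E$, and then take invariants under $G/\langle\delta\rangle$.

A smooth conic has no inflection points. Hence, on $E$, the maps $\theta_1$ and $\theta_2$ vanish exactly at the four ramification points of $u$, and to order one. These points form a free orbit, so each cokernel has a one-dimensional space of invariant sections. This accounts for the bidegrees $(1,2)$ and $(2,1)$.

The wedge product identifies $\Gr^0$ with $(\F^2)^*$ equivariantly. The columns $p=0$ and $p=3$ are therefore Serre dual, and it remains to show that $H^\bullet(E,(\F^2)^*)$ has no invariants. Evaluation on $\Xi$ identifies $(\F^2)^*$ with $\Oo_E(D)$. This bundle has positive degree, so its $H^1$ vanishes. By Lemma \ref{Lem:action}$(ii)$, an invariant section corresponds to a function in $H^0(E,\Oo_E(D))$ that changes sign under each $\sigma_j$. Such a function equals $r_0r_1r_2\,h(s)$ with $h$ rational. It is holomorphic outside $D$, so $h$ is a polynomial. But $r_0r_1r_2$ has double poles on $D$, so $h=0$.
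\end{pf}

All this cohomology lies in total degree $3$, so the spectral sequence of $(\K_2^+)^G$ degenerates at $E_1$. Its De Rham cohomology is the two-dimensional space
$$H:=\big(H^1(C,\C)\otimes\Lambda^+\big)^G,\qquad\mbox{with}\quad F^1H=H,\quad\dim F^2H=1,\quad F^3H=0.$$
By Fact \ref{Fact:DGMS}, the $\ddb$-property is now equivalent to $F^2H\neq\overline{F^2H}$. Dimension counts cannot decide this, so we compute the line $F^2H$. The formula below is of the same kind as Weierstrass's integral-free representation of null curves in $\C^3$.

\begin{Prop}\label{Prop:period}
The meromorphic form $\gamma:=s\,du/u$ on $E$ has no residues, and $F^2H$ is spanned by $\varpi^*[\gamma]\otimes\kappa$. Moreover, $F^2H\neq\overline{F^2H}$.
\end{Prop}

\begin{pf}
Choose a smooth function $\varrho$ on $E$ equal to $1$ near $D_0$ and to $-1$ near $D_\infty$. On $E\setminus D$, consider the closed $\Lambda^+$-valued $1$-form
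\begin{equation}\label{eqn:Psi}
\Psi:=d\big(s\,\Xi'+\varrho\,s\,\Xi\big)-2i\,\gamma\wedge\kappa.
\end{equation}

We first check that $\Psi$ extends smoothly to $E$. By (\ref{eqn:Xi}),
\begin{align*}
\Psi&=2\,d(su)\wedge\bar\zeta-2i\,u^{-1}d(su)\wedge\kappa&&\mbox{near }D_0,\\
\Psi&=-2\,d(s/u)\wedge\zeta+2i\,u\,d(s/u)\wedge\kappa&&\mbox{near }D_\infty.
\end{align*}
By (\ref{eqn:E}), $su$ is a holomorphic function of $u^2$ near each point of $D_0$, and $s/u$ is a holomorphic function of $u^{-2}$ near each point of $D_\infty$. Both expressions are therefore holomorphic.

By (\ref{eqn:Psi}), the integral of $\Psi$ over any loop in $E\setminus D$ is $-2i\kappa$ times that of $\gamma$. Applying this to small loops around the points of $D$, we see that $\gamma$ has no residues. So it defines a class $[\gamma]\in H^1(E,\C)$, and $[\Psi]=-2i\,[\gamma]\otimes\kappa$. This class is $G$-invariant, since each $\sigma_j$ changes the signs of both $\gamma$ and $\kappa$.

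Next, the last identity in (\ref{eqn:Xi}) lets us rewrite (\ref{eqn:Psi}) as
$$\Psi=ds\wedge\Xi'+\gamma\wedge\Xi+d(\varrho\,s\,\Xi).$$
Regard $\Psi$ as a $3$-form on $Y$. The form $\Xi$ has type $(2,0)$, the form $\Xi'$ has no $(0,2)$-part, and $d$ preserves $F^2$. So $\Psi$ lies in $F^2$ away from the fibres over $D$, and everywhere by continuity. Averaging over $G$, we conclude that $\varpi^*[\gamma]\otimes\kappa\in F^2H$.

Finally, we examine two periods of $\gamma$. On the circle $u=e^{it}$ we have $s^2=\frac{17}4+2\cos2t>0$. Taking $s>0$ gives a loop in $E$, with period
$$i\int_0^{2\pi}\sqrt{\tfrac{17}4+2\cos2t}\ dt\ \in\ i\R\setminus\{0\}.$$
The segment $u=it$, $\frac12\leq t\leq2$, joins two branch points of $u$. Its preimage is a loop in $E$, with period
$$\pm2\int_{1/2}^2\sqrt{\tfrac{17}4-t^2-t^{-2}}\ \frac{dt}t\ \in\ \R\setminus\{0\}.$$
Hence $[\gamma]$ and its conjugate are linearly independent. Since $\varpi^*$ is injective on $H^1$ and $\kappa$ is real, $\varpi^*[\gamma]\otimes\kappa$ and its conjugate form a basis of $H$. This proves the remaining statements.
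\end{pf}

\begin{pf}[End of proof of Theorem \ref{The:invariant}]
Every summand of $\K^G$ has now been shown to have the $\ddb$-property. By Lemma \ref{Lem:Fourier} and Fact \ref{Fact:DGMS}, so does $A(Y)^G$.

It remains to count dimensions. The complex $\K_0^G$ contributes one class in each of the bidegrees $(0,0)$ and $(1,1)$, because $C/G=\Proj^1$. Likewise, $\K_4^G$ contributes one class in each of $(2,2)$ and $(3,3)$. Among the seven double covers of $\Proj^1$ dominated by $C$, those defined by $r_0r_1$, $r_0r_2$ and $r_0r_1r_2$ have genus $1$, and the others are rational. So $H^1(C,\C)$ contains the characters of these three functions, each twice. The forms $dx_1,dx_2,dy_1,dy_2$ transform like $r_1,r_2,r_0r_2,r_0r_1$ respectively. Therefore $\K_1^G$ contributes four classes of bidegree $(1,1)$, and $\K_3^G$ four of bidegree $(2,2)$. The characters in $\Lambda^-$ are those of $r_0$, $r_1r_2$ and $r_0r_1r_2$. So $(\K_2^-)^G$ contributes one class in each of the bidegrees $(2,1)$ and $(1,2)$, as does $(\K_2^+)^G$.
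\end{pf}

\section{Proofs of the main results}

\subsection{The threefold}

Let $\mu:\widetilde Y\to Y$ be the blow-up of the $64$ fixed points of $\delta$. Put $X:=\widetilde Y/G$ and let $\rho:\widetilde Y\to X$ be the quotient map. The function $s$ induces a surjective holomorphic map $f:X\to\Proj^1$.

Near a fixed point, choose holomorphic coordinates $(z_1,z_2,z_3)$ on $Y$ in which $\delta=-1$ and $z_2$ is a coordinate on $C$. In the chart $z_2=z_1v_2$, $z_3=z_1v_3$ of the blow-up, $\delta$ only changes the sign of $z_1$. So $(z_1^2,v_2,v_3)$ are coordinates on the quotient. The other charts are similar, and $X$ is smooth. It resolves the $16$ singular points of $Y/G$, all of type $\C^3/\pm1$.

\vspace{2ex}

\begin{pf}[Proof of Theorem \ref{The:three}]
$(a)$\, Let $\alpha$ be a Bott--Chern class on $X$ that vanishes in De Rham cohomology. By Fact \ref{Fact:blowup}, we can write uniquely
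$$\rho^*\alpha=\mu^*\beta+\sum_i(c_ie_i+c_i'e_i^2)$$
in Bott--Chern cohomology. By uniqueness, $\beta$ is $G$-invariant. Passing to De Rham cohomology, we see that all $c_i,c_i'$ vanish and that $\beta$ has zero De Rham class. Averaging over $G$ and applying Theorem \ref{The:invariant}, we get $\beta=0$. Bott--Chern cohomology can be computed with currents, and $\rho$ has degree $8$. So $8\alpha=\rho_*\rho^*\alpha=0$, and $X$ is a $\ddb$-manifold.

The map $\rho^*$ identifies the De Rham cohomology of $X$ with the invariant cohomology of $\widetilde Y$, and it preserves types. The exceptional divisors form $16$ orbits. So the Hodge numbers of $X$ are those of Theorem \ref{The:invariant}, increased by $16$ in bidegrees $(1,1)$ and $(2,2)$.

Let $\omega_C$ be a $G$-invariant area form on $C$. Let $\omega_T\in C^\infty(C)\otimes\Lambda^+$ be the form that restricts on each fibre to the K\"ahler form of the flat metric. Then $\omega:=\omega_C+\omega_T$ is a $G$-invariant Hermitian metric on $Y$, and
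\begin{equation}\label{eqn:balanced}
\omega^2=2\,\omega_C\wedge\omega_T+2\,dx_1\wedge dy_1\wedge dx_2\wedge dy_2.
\end{equation}
The first term is $T$-invariant and has top degree along $C$, and the second has constant coefficients. So $\omega$ is balanced. By Lemma \ref{Lem:gluing} in the Appendix, $X$ is balanced.

$(b)$\, The form $\Theta$ of Lemma \ref{Lem:action} descends to a meromorphic $3$-form on $X$. In the coordinates above, it equals
$$h\,\frac{dz_1\wedge dz_2\wedge dz_3}{z_2}=\frac h2\,\frac{d(z_1^2)\wedge dv_2\wedge dv_3}{v_2},$$
where $h$ is a $\delta$-invariant unit. So on $X$ it has neither a zero nor a pole along the exceptional divisors. Its divisor is $-S$, where $S$ is the image of the strict transforms of the four fibres of $\pi$ over $s=\infty$. The group $G$ permutes these fibres transitively, with stabiliser $\langle\delta\rangle$. Hence $S$ is the quotient by $\pm1$ of a complex $2$-torus blown up at its sixteen $2$-torsion points, which is a Kummer K3 surface. The other assertions follow from (\ref{eqn:degree}).

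$(c)$\, Let $\nu:\Proj^1\to X$ be a non-constant holomorphic map. Over $\C\subset\Proj^1$, the map $\rho$ is \'etale. So, by (\ref{eqn:stabilisers}), the fibres of $f$ over the four points $\pm\frac32,\pm\frac52$ have multiplicity $2$. Suppose that $f\circ\nu$ has degree $m\geq1$. All its multiplicities over these four points are even, so each of them contributes at least $m/2$ to the ramification. Riemann--Hurwitz then gives $2m-2\geq4\cdot m/2$, which is absurd. Thus $\nu$ maps into a fibre of $f$. The reduced fibres over $\C$ are \'etale quotients of complex tori and contain no rational curves. So $\nu$ maps into $f^{-1}(\infty)$.
\end{pf}

\subsection{The aspherical examples}

Let $T'$ be a complex torus of dimension $n-3\geq1$. We let $\sigma_1$ act on $T'$ as the translation by a point of order $2$, and we let $\sigma_0,\sigma_2$ act trivially. Then $\delta$ has no fixed point on $T'$. By Lemma \ref{Lem:action}, $G$ acts freely on $Y\times T'$. Put $Z:=(Y\times T')/G$, and let $f:Z\to\Proj^1$ be induced by $s$.

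\vspace{2ex}

\begin{pf}[Proof of Theorem \ref{The:four}]
$(a)$\, Let $\Lambda'$ be the bigraded space of constant forms on $T'$, on which $G$ acts trivially. By the K\"unneth formula, $A(Y)\otimes\Lambda'\to A(Y\times T')$ is an isomorphism on $\db$-cohomology. Taking invariants, the same is true of $A(Y)^G\otimes\Lambda'\to A(Z)$. So $Z$ is a $\ddb$-manifold, by Theorem \ref{The:invariant} and Fact \ref{Fact:DGMS}.

Let $\omega'$ be a flat K\"ahler form on $T'$. As in (\ref{eqn:balanced}), the metric $\omega:=\omega_C+\omega_T+\omega'$ is balanced for every $G$-invariant area form $\omega_C$, and it descends to $Z$. The squared norm of $\varphi_1\wedge\varphi_2$ is a constant multiple of $(1+|u|^2)^2$. Hence $\Ric(\omega)$ is the pull-back of the $G$-invariant form
$$\Ric(\omega_C)+2\,u^*\omega_{FS}$$
on $C$, where $\omega_{FS}$ is the Fubini--Study form of area $2\pi$. Since $C$ has genus $3$ and $u$ has degree $4$ on $C$, the integral of this form is $2\pi(-4+8)>0$. Replacing $\omega_C$ by $e^h\omega_C$ changes the form by $-i\ddb h$. By solving a Laplace equation on $C$, we can choose a $G$-invariant $h$ that makes it positive everywhere. Then $\Ric(\omega)$ is semi-positive and nowhere zero, so its trace is positive.

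$(b)$\, The product of $\Theta$ with a holomorphic volume form of $T'$ descends to a meromorphic $n$-form on $Z$. By Lemma \ref{Lem:action}, its divisor is $-S'$, where $S'$ is the reduced fibre of $f$ over $\infty$. The function $s$ has double poles on $C$, so $2S'=f^*(\infty)$. This gives $K_Z^{-2}\simeq f^*\Oo_{\Proj^1}(1)$, and (\ref{eqn:degree}) applies.

$(c)$\, A holomorphic map $\Proj^1\to Z$ lifts to the \'etale cover $Y\times T'$. Its projection to the genus $3$ curve $C$ is constant. So the lift takes values in a complex torus and is constant. Finally, $Y\times T'$ is diffeomorphic to $C\times(S^1)^{2n-2}$. Hence $Z$ is aspherical, and $\pi_1(Z)$ contains $\pi_1(C)\times\Z^{2n-2}$ as a subgroup of index $8$.
\end{pf}

\section{Appendix: Balanced metrics on the resolution}

Gluing arguments of the following kind are well known for balanced metrics (cf. [FLY12]). We give the short proof of the case used above.

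\begin{Lem}\label{Lem:gluing}
Let $M$ be a compact three-dimensional complex orbifold whose singular points are isolated and of type $\C^3/\pm1$. Let $X\to M$ be the resolution modelled at each of them on the total space of $\Oo_{\Proj^2}(-2)$. If $M$ has an orbifold balanced metric $\omega$, then $X$ is balanced.
\end{Lem}

\begin{pf}
We modify $\omega^2$ near each singular point. Work on a ball in $\C^3$ covering a neighbourhood of the point, in linear coordinates such that $\omega$ equals $\omega_0:=i\ddb|z|^2$ at the origin. By the local $\ddb$-lemma, on a smaller ball $\omega^2-\omega_0^2=i\ddb\chi$ for a smooth real $(1,1)$-form $\chi$. We may take $\chi$ invariant under $\pm1$. Let $\chi_2$ be its Taylor polynomial of degree $2$. The form $i\ddb\chi_2$ is constant and equals $i\ddb\chi$ at the origin, so it vanishes. After subtracting $\chi_2$, we may assume that $\chi=O(|z|^3)$.

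Let $\beta$ be a smooth function on $\R$ equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,+\infty)$. On $\{|z|\leq\varepsilon\}$, replace $\omega^2$ by
$$\omega_0^2+i\ddb\big(\beta(|z|/\varepsilon)\,\chi\big).$$
This form is closed. It equals $\omega^2$ near $|z|=\varepsilon$ and $\omega_0^2$ on $\{|z|\leq\varepsilon/3\}$. It differs from $\omega_0^2$ by $O(\varepsilon)$, so it is strictly positive when $\varepsilon$ is small.

Now put $t:=\log|z|^2$. For a small constant $c>0$, choose a smooth function $h(t)$ with $h'>0$ and $h''>0$, such that $h'(t)=e^t$ for $|z|\geq\varepsilon/4$ and $h'(t)=c\,(1+e^{2t})$ for $t\ll0$. Then $\widetilde\omega:=i\ddb h(t)$ is a K\"ahler form off the origin, equal to $\omega_0$ for $|z|\geq\varepsilon/4$. Near the origin it equals
$$c\,i\ddb\big(\log|z|^2+\tfrac12|z|^4\big).$$
Here $i\ddb\log|z|^2$ is the pull-back of the Fubini--Study form of $\Proj^2$, and $|z|^4$ is the squared fibre norm on $\Oo_{\Proj^2}(-2)$. So $\widetilde\omega$ extends as a K\"ahler form across the zero section. Replacing $\omega_0^2$ by $\widetilde\omega^2$ on $\{|z|\leq\varepsilon/3\}$, we obtain a closed strictly positive $(2,2)$-form on $X$. It is the square of a balanced metric.
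\end{pf}

\vspace{2ex}

\noindent{\bf References}

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{1ex}

[AB95]\, L. Alessandrini, G. Bassanelli --- {\it Modifications of Compact Balanced Manifolds} --- C. R. Acad. Sci. Paris S\'er. I {\bf 320} (1995), 1517-1522.

[BDPP13]\, S. Boucksom, J.-P. Demailly, M. P\u{a}un, T. Peternell --- {\it The Pseudo-Effective Cone of a Compact K\"ahler Manifold and Varieties of Negative Kodaira Dimension} --- J. Algebraic Geom. {\bf 22} (2013), 201-248.

[Bla56]\, A. Blanchard --- {\it Sur les vari\'et\'es analytiques complexes} --- Ann. Sci. \'Ecole Norm. Sup. {\bf 73} (1956), 157-202.

[Bru06]\, M. Brunella --- {\it A Positivity Property for Foliations on Compact K\"ahler Manifolds} --- Internat. J. Math. {\bf 17} (2006), 35-43.

[CH20]\, J. Cao, A. H\"oring --- {\it Rational Curves on Compact K\"ahler Manifolds} --- J. Differential Geom. {\bf 114} (2020), 1-39.

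[CM26]\, D. Conti, L. Marigliano --- {\it Pluriclosed and Balanced Metrics on Compact Complex Manifolds} --- arXiv:2612.39756.

[CRS19]\, I. Chiose, R. R\u{a}sdeaconu, I. \c{S}uvaina --- {\it Balanced Metrics on Uniruled Manifolds} --- Comm. Anal. Geom. {\bf 27} (2019); arXiv:1408.4769.

[DGMS75]\, P. Deligne, P. Griffiths, J. Morgan, D. Sullivan --- {\it Real Homotopy Theory of K\"ahler Manifolds} --- Invent. Math. {\bf 29} (1975), 245-274.

[DPS93]\, J.-P. Demailly, T. Peternell, M. Schneider --- {\it K\"ahler Manifolds with Numerically Effective Ricci Class} --- Compositio Math. {\bf 89} (1993), 217-240.

[Fei16]\, T. Fei --- {\it A Construction of Non-K\"ahler Calabi--Yau Manifolds and New Solutions to the Strominger System} --- Adv. Math. {\bf 302} (2016), 529-550.

[FLY12]\, J. Fu, J. Li, S.-T. Yau --- {\it Balanced Metrics on Non-K\"ahler Calabi--Yau Threefolds} --- J. Differential Geom. {\bf 90} (2012), 81-129.

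[HW12]\, G. Heier, B. Wong --- {\it Scalar Curvature and Uniruledness on Projective Manifolds} --- Comm. Anal. Geom. {\bf 20} (2012), 751-764.

[Mic82]\, M. L. Michelsohn --- {\it On the Existence of Special Metrics in Complex Geometry} --- Acta Math. {\bf 149} (1982), 261-295.

[MM86]\, Y. Miyaoka, S. Mori --- {\it A Numerical Criterion for Uniruledness} --- Ann. of Math. {\bf 124} (1986), 65-69.

[Mor82]\, S. Mori --- {\it Threefolds Whose Canonical Bundles Are Not Numerically Effective} --- Ann. of Math. {\bf 116} (1982), 133-176.

[MS85]\, S. Mukai, F. Sakai --- {\it Maximal Subbundles of Vector Bundles on a Curve} --- Manuscripta Math. {\bf 52} (1985), 251-256.

[Ou25]\, W. Ou --- {\it A Characterization of Uniruled Compact K\"ahler Manifolds} --- arXiv:2501.18088.

[ST22]\, T. Sferruzza, A. Tomassini --- {\it Dolbeault and Bott--Chern Formalities: Deformations and $\ddb$-Lemma} --- J. Geom. Phys. {\bf 175} (2022), 104470.

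[Ste21]\, J. Stelzig --- {\it The Double Complex of a Blow-up} --- Int. Math. Res. Not. (2021), no. 14, 10731-10744.

[Yau74]\, S.-T. Yau --- {\it On the Curvature of Compact Hermitian Manifolds} --- Invent. Math. {\bf 25} (1974), 213-239.

[YY20]\, S. Yang, X. Yang --- {\it Bott--Chern Blow-up Formulae and the Bimeromorphic Invariance of the $\ddb$-Lemma for Threefolds} --- Trans. Amer. Math. Soc. {\bf 373} (2020), 8885-8909.

}

\end{document}
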